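\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\scrA}{\mathscr{A}}
\newcommand{\calG}{\mathcal{G}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[Tropical approximation of amoebas]{Tropical approximation of amoebas\\ in higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the amoeba of a variety of dimension $d\geq2$ in general position in $\P^n$ is a limit of $d$-dimensional tropical varieties near its general points if and only if $n\leq 2d{+}1$. Beyond this range, a piece of the amoeba supports only one closed positive current up to scale, and this current violates the Pl\"ucker relations. We deduce that every variety of dimension at least two has an open subset, embedded in a torus, whose amoeba has no spine, even approximately: no tropical variety of the same dimension lies in a uniform neighborhood of it.
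\end{abstract}

\maketitle

\section*{Introduction}

Taking logarithms of absolute values maps a $d$-dimensional variety $V\subset(\C^\times)^n$ onto a closed subset $\scrA(V)$ of $\R^n$, its amoeba~\cite{GKZ}. A tropical variety is a balanced polyhedral complex with positive weights. Rescaled amoebas of a degenerating family converge to a tropical variety~\cite{Mikhalkin,Jonsson}. We study the opposite passage, and ask when an amoeba can be approximated by tropical varieties of dimension $d$.

For hypersurfaces this is always possible. Passare and Rullg{\aa}rd~\cite{PR} used supporting planes of the Ronkin function to find a tropical hypersurface inside the amoeba, its spine. Further supporting planes give tropical hypersurfaces that fill out the amoeba. Less is known in higher codimension. Mikhalkin and Rau~\cite{MR} attached to a rational curve a tropical curve at bounded distance from its amoeba, which need not lie in the amoeba.

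The question also arises in the study of Gromov's higher convexity~\cite{Gromov}. Henriques~\cite{Henriques} conjectured that the complement of the amoeba of a variety of codimension $k{+}1$ is $k$-convex, and Bushueva and Tsikh~\cite{BT} treated complete intersections. Nisse and Sottile~\cite{NS} proved the analogous statement for coamoebas. Their proof depends on the shell, an arrangement of $d$-dimensional affine spaces that lies in the closure of every lifted coamoeba. One would like such a polyhedral skeleton for amoebas, at least up to an arbitrarily small error.

We show that there is none in general. Every variety of dimension $d\geq2$ has a dense open subset $V$, embedded in a torus, such that no tropical variety of dimension $d$ lies within distance one of $\scrA(V)$ (Theorem~\ref{T:nospine}). We then find the exact range in which local approximation is possible (Theorem~\ref{T:main}). Let $V$ come from a projective variety of dimension $d\geq 2$ in general position in $\P^n$. If $n\geq 2d{+}2$, then no open piece of $\scrA(V)$ is a limit of tropical varieties of dimension $d$. If $n\leq 2d{+}1$, then a neighborhood of a general point is such a limit. We place no bound on the degrees of the tropical varieties, and we do not require them to be realizable.

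The negative results come from a rigidity theorem for the currents of Lagerberg~\cite{Lagerberg}. When $n\geq 2d{+}2$, closed positive currents whose supports approach a general piece of the amoeba must converge, after scaling, to the image of the current of integration on $V$ (Theorem~\ref{T:rigid}). Such images were studied by Eliyashev~\cite{Eliyashev} and by Burgos Gil, Gubler, Jell, and K\"unnemann~\cite{BGJK}. The latter authors observed that strongly positive Lagerberg forms satisfy linear relations which positive forms need not satisfy. Rigidity turns this fact of linear algebra into a statement about sets. Our mass estimate is a quantitative form of the absence of supporting caps, shown for amoebas by Mikhalkin~\cite{Mikhalkin} and for tropical varieties by Adiprasito and Babaee~\cite{AB}. In the other direction, Babaee and Huh~\cite{BH} found tropical currents that are not limits of effective algebraic cycles.

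In the borderline case $n=2d{+}1$ the amoeba is a real hypersurface. We show that any hypersurface with $d$ positive and $d$ negative principal curvatures is a limit of tropical varieties near its general points (Theorem~\ref{T:hyper}). This is the strict form of Gromov's curvature condition for both sides to be $d$-convex.

Our positive results are only local. We obtain amoebas that are not limits of tropical varieties for every $d\geq2$ and every codimension at least four, but we do not settle the global question in codimensions two and three. We also do not address Henriques's conjecture.

Section~\ref{S:one} reviews currents and describes the second-order geometry of a general amoeba. Section~\ref{S:two} proves the rigidity theorem and constructs amoebas without spines. Section~\ref{S:three} builds tropical varieties near a hypersurface and determines the range of local approximation.

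\section{Preliminaries}\label{S:one}

Throughout, $2\leq d<n$. Write $v_1,\dotsc,v_n$ for coordinates on $\R^n$ and $Y_\epsilon$ for the open $\epsilon$-neighborhood of a set $Y\subset\R^n$.

A \emph{tropical cycle} is a finite polyhedral complex in $\R^n$ of pure dimension $d$, with rational slopes and integer weights, that satisfies the balancing condition~\cite{AR}. Cycles are added on a common refinement. A \emph{tropical variety} is a nonzero cycle with no negative weights, and we use the same symbol for its support.

A set $Y$ is \emph{tropical near} $p\in Y$ if there is an open ball $B$ centered at $p$ such that, for every $\epsilon>0$, some tropical variety $T$ satisfies
\[
  T\cap B\ \subset\ Y_\epsilon\qquad\mbox{and}\qquad Y\cap B\ \subset\ T_\epsilon\,.
\]
This depends only on the germ of $Y$ at $p$, and it is an open condition on $p$. A Hausdorff or Kuratowski limit of tropical varieties is tropical near each of its points.

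\subsection{Positive currents}

We use the following form of the definitions in~\cite{Lagerberg,BGJK}. A \emph{positive current} on an open set $\Omega\subset\R^n$ is a Radon measure $S$ with values in the symmetric positive semidefinite elements of $\wedge^d\R^n\otimes\wedge^d\R^n$. Its \emph{mass} $\|S\|$ is its trace. Two $d$-forms $\omega,\beta$ give a scalar measure $S(\omega,\beta)$, and we extend this bilinearly to complex forms. The current is \emph{closed} if
\begin{equation}\label{Eq:closed}
  \int S(d\alpha,\beta)\ =\ 0
\end{equation}
for all smooth $(d{-}1)$-forms $\alpha$ with compact support in $\Omega$ and all constant $d$-forms $\beta$.

\begin{lemma}\label{L:kernel}
Let $S$ be closed and positive, and let $\beta$ be a smooth $d$-form with $S(\omega,\beta)=0$ for all $\omega$. Then $\sum_i S(dv_i\wedge\alpha,\partial_i\beta)=0$ for every smooth $(d{-}1)$-form $\alpha$.
\end{lemma}

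\begin{proof}
Write $\beta=\sum\beta_J\,dv_J$. If $\alpha$ has compact support, then
\[
 0\ =\ \sum_J\int S(d(\beta_J\alpha),dv_J)\ =\ \int S(d\alpha,\beta)+\sum_i\int S(dv_i\wedge\alpha,\partial_i\beta)\,.
\]
The first term on the right vanishes. Now multiply $\alpha$ by arbitrary test functions.
\end{proof}

For a $d$-dimensional cell $\sigma$ of a tropical variety $T$, let $w_\sigma$ be its weight, $\xi_\sigma$ the exterior product of a basis of the lattice parallel to it, and $\mu_\sigma$ its lattice volume measure. Then
\[
  S_T\ :=\ \sum_\sigma w_\sigma\,(\xi_\sigma\otimes\xi_\sigma)\,\mu_\sigma
\]
is a positive current with support $T$. It is closed by Stokes's theorem and balancing.

A \emph{patch} is a holomorphic map $F\colon\Delta\to\C^n$ from a connected open set $\Delta\subset\C^d$ such that $\re F$ is an embedding. We also call its image $M:=\re F(\Delta)$ a patch. The example to keep in mind is a branch of the logarithm on a variety $V$, near a smooth point where $\Log$ is an immersion. If $\Lambda$ is the image of the derivative $F'(z)$, then the complexified tangent space of $M$ is $\Lambda\oplus\overline{\Lambda}$.

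Set $\xi:=\partial_1F\wedge\dotsb\wedge\partial_dF$. The \emph{Ronkin current} $R_F$ is the pushforward under $\re F$ of $\re(\xi\otimes\overline{\xi})$ times Lebesgue measure. It is a positive current on any open set in which $M$ is closed. To see that it is closed, attach to $\alpha=\sum\alpha_I\,dv_I$ the form $\alpha^F:=\sum\alpha_I(\re F)\,dF_I$ on $\Delta$. For real $\alpha$ and $\beta$, the integral~\eqref{Eq:closed} is the real part of a constant multiple of the integral of
\[
  (d\alpha)^F\wedge\overline{\beta^F}\ =\ 2\,d\bigl(\alpha^F\wedge\overline{\beta^F}\bigr)\,,
\]
which is zero.

\begin{lemma}\label{L:Pluecker}
The current $R_F$ is not a weak limit of multiples of currents $S_T$.
\end{lemma}

\begin{proof}
Fix $z\in\Delta$. Choose complex covectors $\zeta^1,\dotsc,\zeta^d$ that vanish on $\overline{\Lambda}$ and are dual to $\partial_1F(z),\dotsc,\partial_dF(z)$. Set $\alpha:=\zeta^1\wedge\dotsb\wedge\zeta^{d-1}$, $b_0:=\zeta^d$, and $b_j:=\overline{\zeta^j}$ for $1\leq j\leq d$. By the Pl\"ucker relations for the decomposable vectors $\xi_\sigma$, the measure
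\[
  \sum_{j=0}^d(-1)^j\,S\bigl(\alpha\wedge b_j\,,\ b_0\wedge\dotsb\wedge\widehat{b_j}\wedge\dotsb\wedge b_d\bigr)
\]
vanishes for $S=S_T$, and hence for every weak limit of multiples of these. For $S=R_F$ it has a continuous density on $\Delta$. At $z$, the term $j=0$ contributes $1/2$. The other terms contribute nothing, because $d\geq2$ implies that $\alpha\wedge b_j$ vanishes on both $\xi$ and $\overline{\xi}$.
\end{proof}

\subsection{Twisted patches}

Let $F$ be a patch. A real covector $\nu$ is conormal to $M$ at $\re F(z)$ exactly when $\nu\cdot F'(z)=0$. Then $q_\nu:=\nu\cdot F''(z)$ is a complex symmetric bilinear form on $\C^d$, and $\re q_\nu$ is the second fundamental form of $M$ in the direction $\nu$.

Suppose that $n=2d{+}2$, and let $q_1,q_2$ be the forms given by a basis of the conormal space. Consider the following condition.
\begin{enumerate}
\item[(i)] The binary form $\det(sq_1+tq_2)\det(s\overline{q_1}+t\overline{q_2})$ has $2d$ distinct roots.
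\end{enumerate}
It implies that no root is real. So $q_1$ is nondegenerate, and the eigenvalues $\lambda_1,\dotsc,\lambda_d$ of $q_2$ relative to $q_1$, together with their conjugates, are $2d$ distinct numbers. Eigenvectors $e_1,\dotsc,e_d$ are orthogonal for both forms, and thus $F''(e_j,e_k)\in\Lambda\oplus\overline{\Lambda}$ when $j\neq k$. Setting $Z_j:=F'e_j$, we may write
\begin{equation}\label{Eq:tau}
  F''(e_j,e_k)\ \equiv\ \sum_{l=1}^d\tau_{jk}^{l}\,\overline{Z_l}\ \mod\Lambda
  \qquad(j\neq k)\,.
\end{equation}
We say that $F$ is \emph{twisted} at $z$ if (i) holds and also
\begin{enumerate}
\item[(ii)] every coefficient $\tau_{jk}^l$ is nonzero.
\end{enumerate}
These are open conditions on the $2$-jet of $F$. They do not depend on the conormal basis or on the coordinates in $\Delta$. When $n>2d{+}2$, we say that $F$ is twisted at $z$ if $\pi\circ F$ is a twisted patch near $z$ for some real linear map $\pi\colon\R^n\to\R^{2d+2}$.

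Let $V\subset(\C^\times)^n$ have dimension $d$, and let $F$ be a branch of the logarithm near a smooth point. Call this point \emph{general} if the following holds there.
\begin{itemize}
\item For $n\leq2d$: the map $\re F$ is a submersion.
\item For $n=2d{+}1$: it is an immersion, and $q_\nu$ is nondegenerate for a conormal $\nu\neq0$.
\item For $n\geq2d{+}2$: the first $2d{+}2$ coordinates of $F$ form a twisted patch.
\end{itemize}

\begin{lemma}\label{L:general}
Let $X\subset\P^n$ be an irreducible variety of dimension $d$. For $g$ in a dense open subset of $\PGL_{n+1}(\C)$, the general points of $gX\cap(\C^\times)^n$ form a dense open subset of it.
\end{lemma}

\begin{proof}
We first find a linear space $\mathbf{1}+\Lambda$ for which $\mathbf{1}=(1,\dotsc,1)$ is a general point. For this we may assume that $n\leq 2d{+}2$. At $\mathbf{1}$, the derivative $F'$ is the inclusion of $\Lambda$, and $F''(a,b)=-a*b$, where $*$ is the coordinatewise product.

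Choose distinct real numbers $t_1,\dotsc,t_n$ and distinct points $\lambda_1,\dotsc,\lambda_d$ of the upper half-plane. Let $i$ range over the $2d$ indices $1,\dotsc,d,\bar1,\dotsc,\bar d$, with $\lambda_{\bar\jmath}:=\overline{\lambda_j}$. The vectors
\[
  b_i\ :=\ \Bigl(\frac{1}{t_1-\lambda_i},\dotsc,\frac{1}{t_n-\lambda_i}\Bigr)
  \qquad\mbox{satisfy}\qquad
  b_i*b_{i'}\ =\ \frac{b_i-b_{i'}}{\lambda_i-\lambda_{i'}}\quad(i\neq i')\,.
\]
They form a Cauchy matrix, which has maximal rank. Let $\Lambda$ be the span of $b_1,\dotsc,b_d$. This settles the case $n\leq 2d$.

For $n>2d$, define real numbers $c_m$ by
\[
  G(t)\ :=\ \frac{\prod_i(t-\lambda_i)}{\prod_m(t-t_m)}\ =\ \sum_m\frac{c_m}{t-t_m}\,.
\]
The covector $\nu_1:=(c_m)$ annihilates every $b_i$, and $\nu_1\cdot(b_i*b_i)=-G'(\lambda_i)\neq0$. So $q_1$ is diagonal and nondegenerate, which settles the case $n=2d{+}1$.

For $n=2d{+}2$, the same computation for $tG(t)$ shows that $\nu_2:=(t_mc_m)$ annihilates every $b_i$ and that $\nu_2\cdot(b_i*b_i)=-\lambda_iG'(\lambda_i)$. Thus (i) holds. On a connected neighborhood of $\Lambda$ in the Grassmannian the $\tau_{jk}^l$ may be taken to be real analytic, so it suffices to show that none vanishes identically. As $\tau_{jk}^l=\tau_{kj}^l$, we may assume that $l\neq k$. Replace the basis vector $b_k$ by $b_k+s\,b_{\bar l}$, with $s\neq0$ small. The conormal space is unchanged, and the new basis is again orthogonal for both forms. Modulo the new subspace,
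\[
  b_j*(b_k+s\,b_{\bar l})\ \equiv\
  s\Bigl(\frac{1}{\lambda_{\bar l}-\lambda_j}-\frac{1}{\lambda_k-\lambda_j}\Bigr)\overline{b_l}\,,
\]
so that $\tau_{jk}^l\neq0$.

Next, the $2$-jets that are not general form a real algebraic set. This needs an argument only for (ii). Regard the jets of $F$ and $\overline{F}$ as independent complex variables. The immersion condition and (i) then define a Zariski open set. The orderings of the two sets of eigenlines form a finite cover of this set, and (ii) fails on the image of a Zariski closed subset of that cover.

Now consider the connected manifold of pairs $(g,p)$, where $p$ is a smooth point of $X$ and $gp$ lies in the torus. The pairs for which $gp$ is not general form a closed real analytic subset. It is proper: dilating $X$ about $p$ and applying an affine map, we can bring the $2$-jet of $gX$ as close as we like to that of the linear space above. Its complement therefore projects onto a dense open set of $g$. For such $g$, the smooth locus of $gX\cap(\C^\times)^n$ is connected, and the points that are not general form a proper analytic subset of it.
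\end{proof}

\section{Rigidity of amoebas}\label{S:two}

We show that a twisted patch determines its Ronkin current in a stable way, and we use this to find amoebas without spines. Let $M=\re F(\Delta)$ be a patch that is twisted at every point, and let $\Omega\subset\R^n$ be an open set in which $M$ is closed.

Near any point of $M$ we may choose affine coordinates $v=(x,y)\in\R^{2d}\times\R^{n-2d}$, centered at that point, with two properties. The patch is a graph $y=h(x)$ with $dh(0)=0$, and the coordinates $(x,y_1,y_2)$ form a twisted patch. We identify tangent vectors of $M$ with their $x$-components. For $a=1,2$, the conormal $\nu_a:=dy_a-dh_a$ gives a form $q_a$, and $\re q_a$ is the Hessian $H_a$ of $h_a$. Extend $H_a$ complex bilinearly. Then $\Lambda$ and $\overline{\Lambda}$ are orthogonal for $H_a$.

Choose the eigenvectors $e_j$ to vary smoothly, and set $Z_{\bar\jmath}:=\overline{Z_j}$ and $\lambda_{\bar\jmath}:=\overline{\lambda_j}$. After scaling, the $2d$ vector fields $Z_i$ form a frame with
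\begin{equation}\label{Eq:frame}
  H_1(Z_i,Z_{i'})\ =\ \delta_{ii'}
  \qquad\mbox{and}\qquad
  H_2(Z_i,Z_{i'})\ =\ \lambda_i\,\delta_{ii'}\,.
\end{equation}

The following uniqueness statement is proved in Subsection~\ref{SS:proof}.

\begin{lemma}\label{L:unique}
Every closed positive current on $\Omega$ with support in $M$ is a constant multiple of $R_F$.
\end{lemma}

A sequence of sets \emph{approaches} $M$ if each compact subset of $\Omega\smallsetminus M$ meets only finitely many of them. To pass to a limit of currents whose supports approach $M$, we must rule out that their masses grow at different rates in different places.

\begin{lemma}\label{L:mass}
Let $S_1,S_2,\dotsc$ be closed positive currents on $\Omega$ whose supports approach $M$. Let $\varphi\geq0$ be continuous, with compact support in $\Omega$, and positive at some point of $M$. Set $c_m:=\int\varphi\,d\|S_m\|$. For every compact $K\subset\Omega$ there is a constant $C$ such that $\|S_m\|(K)\leq Cc_m$ for all large $m$.
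\end{lemma}

\begin{proof}
Call a point of $\Omega$ \emph{controlled} if such a bound holds on a neighborhood of it. The set $Y$ of points that are not controlled is closed, lies in $M$, and omits the points where $\varphi>0$. We must show that it is empty.

Suppose not. As $M$ is connected, $Y$ has a boundary point in $M$. In coordinates at that point, take a nearby point of $M\smallsetminus Y$ and a point of $Y$ that is closest to it in the $x$-coordinates. Center the coordinates at this point of $Y$. There is then a nonzero linear function $\eta$ with
\begin{equation}\label{Eq:ball}
  \eta(x)\ \leq\ |x|^2\qquad\mbox{for all }(x,y)\in Y\mbox{ near }0\,.
\end{equation}

For real $t$, the form $H:=H_2-tH_1$ at $0$ is the real part of a nondegenerate complex form, so it has signature $(d,d)$. By~\eqref{Eq:frame},
\[
  H^{-1}(\eta,\eta)\ =\ \sum_i\frac{\eta(Z_i)^2}{\lambda_i-t}\,.
\]
The $\lambda_i$ are distinct, so we may choose $t$ for which this is nonzero. Then $H$ has signature $(d,d{-}1)$ or $(d{-}1,d)$ on $\ker\eta$. Changing the signs of $y_1$ and $y_2$ if necessary, we may assume that $H$ is positive definite on a $d$-dimensional subspace $P\subset\ker\eta$. Choose $E\subset\R^{2d}$ of dimension $d{+}1$ with $E\cap\ker\eta=P$. There is a $\theta>0$ such that $H(x,x)\geq\theta|x|^2$ whenever $\dist(x,E)\leq\theta|x|$ and $|\eta(x)|\leq\theta|x|$.

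On $M$, the linear function $\ell:=\eta(x)-\frac{4}{\theta}(y_2-ty_1)$ equals $\eta(x)-\frac2\theta H(x,x)+O(|x|^3)$. We claim that, for some $r>0$,
\begin{equation}\label{Eq:cap}
  \ell(v)<0\quad\mbox{whenever }v\in Y,\ \ 0<|v|\leq2r,\ \mbox{ and }\ \dist(x,E)\leq\theta|x|\,.
\end{equation}
This is clear when $\eta(x)<-\theta|x|$. Otherwise~\eqref{Eq:ball} gives $|\eta(x)|\leq\theta|x|$ for small $x$, and so $\ell(v)\leq-|x|^2+O(|x|^3)$. We take $r$ small enough that the closed ball of radius $2r$ lies in $\Omega$.

Let $w\colon\R^n\to\R^{d-1}$ be a linear map close to a fixed one with kernel $E\times\R^{n-2d}$. By~\eqref{Eq:cap}, $\ell$ is negative at the points of $Y\cap\ker w$ with $r\leq|v|\leq2r$. Hence, for small $\delta>0$, the compact set
\[
  K'\ :=\ \{v\ \mid\ r\leq|v|\leq2r,\ \ |w(v)|\leq\delta,\ \ \ell(v)+\delta|v|^2\geq-\delta\}
\]
is disjoint from $Y$.

Let $g$ be a smooth convex function on $\R$ that vanishes on $(-\infty,-\delta]$ and has $g'(0)>0$. Let $\psi$ be a test function that equals $1$ for $|v|\leq r$ and is supported in $|v|<2r$. Let $\chi\geq0$ be a test function on $\R^{d-1}$ supported in the ball of radius $\delta$, with $\chi(0)=1$. Set
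\[
  u\ :=\ \psi\cdot g(\ell+\delta|v|^2)\qquad\mbox{and}\qquad
  \gamma\ :=\ dw_1\wedge\dotsb\wedge dw_{d-1}\,.
\]
Apply~\eqref{Eq:closed} with $\alpha=\chi(w)(\partial_ju)\gamma$ and $\beta=dv_j\wedge\gamma$, and sum over $j$. Since $d(\chi(w))\wedge\gamma=0$, we obtain
\[
  \int\chi(w)\sum_{i,j}\partial_i\partial_ju\ S_m(dv_i\wedge\gamma,\,dv_j\wedge\gamma)\ =\ 0\,.
\]
The matrix $\chi(w)\Hess u$ is positive semidefinite for $|v|\leq r$ and positive definite near $0$. Outside this ball it is supported in $K'$, whose points are controlled. It follows that each measure $S_m(dv_i\wedge\gamma,dv_i\wedge\gamma)$ has mass at most $Cc_m$ on a fixed neighborhood of $0$, for large $m$.

As $w$ ranges over an open set, finitely many of the forms $dv_i\wedge\gamma$ span all constant $d$-forms. The sum of the corresponding measures dominates a positive multiple of $\|S_m\|$. So $0$ is controlled, which contradicts $0\in Y$.
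\end{proof}

These two lemmas give the rigidity theorem.

\begin{theorem}\label{T:rigid}
Let $S_1,S_2,\dotsc$ be closed positive currents on $\Omega$ whose supports approach $M$ and all meet one compact subset of\/ $\Omega$. Then positive multiples of the $S_m$ converge weakly to $R_F$. In particular, their supports converge to all of $M$.
\end{theorem}

\begin{proof}
Choose $\varphi$ as in Lemma~\ref{L:mass} with $\int\varphi\,d\|R_F\|=1$. Some compact set has positive mass for every $S_m$, so that lemma shows that $c_m>0$ for large $m$. It also shows that the currents $S_m/c_m$ have locally bounded mass. Any limit $S$ of a subsequence is closed and positive, is supported in $M$, and has $\int\varphi\,d\|S\|=1$. By Lemma~\ref{L:unique}, $S=R_F$.
\end{proof}

\begin{corollary}\label{C:gap}
For every compact $K\subset\Omega$ there is an $\epsilon>0$ such that no tropical variety $T$ with $T\cap\Omega\subset M_\epsilon$ meets $K$. Thus $M$ is tropical near none of its points.
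\end{corollary}

\begin{proof}
Otherwise Theorem~\ref{T:rigid} applies to a sequence of currents $S_T$, and this contradicts Lemma~\ref{L:Pluecker}.
\end{proof}

We can now construct amoebas without spines.

\begin{theorem}\label{T:nospine}
Let $X$ be an irreducible variety of dimension $d\geq2$, and let $r>0$. Some dense open subset of $X$ is isomorphic to a closed subvariety $V$ of a torus such that $\scrA(V)_r$ contains no tropical variety of dimension $d$.
\end{theorem}

\begin{proof}
We may assume that $X$ is smooth and closed in $\C^N$. Let $\Gamma\subset\C$ be the set of sixteen points whose real and imaginary parts lie in $\{0,1,2,3\}$. Embed $X$ in an affine space by the functions $\ell-a$, where $a\in\Gamma$ and $\ell$ ranges over the forms $z_i+z_j$ with $i\leq j$. Let $V$ be the intersection of the image with the torus. It is nonempty after a translation of $X$. The distances from $\ell(z)$ to the points of $\Gamma$ determine $\ell(z)$, so $\Log$ is injective on $V$.

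For $b\notin\Gamma$, the vectors $((b-a)^{-1},(b-a)^{-2})$ with $a\in\Gamma$ span $\C^2$ over $\R$. Indeed, if $(\alpha,\beta)\neq0$, then
\[
  |b-a|^4\,\re\bigl(\alpha(b-a)^{-1}+\beta(b-a)^{-2}\bigr)
\]
is a nonzero polynomial of degree at most three in the real and imaginary parts of $a$, and it cannot vanish on $\Gamma$. The forms $\ell$ span the linear forms and their squares span the quadratic forms. So, at every point of $V$, real combinations of the functions $\log(\ell-a)$ realize every holomorphic $2$-jet, up to a constant. In particular they realize the jets of the $2d{+}2$ coordinates of a twisted patch, which exists by Lemma~\ref{L:general}. As $\Log$ is proper, $\scrA:=\scrA(V)$ is a closed submanifold that is a twisted patch near each of its points.

We claim that one compact set meets every tropical variety $T\subset\scrA_1$. The limiting directions of unbounded sequences in $\scrA$ lie in a fan of dimension $d$~\cite{Bergman,BG}. Choose a linear subspace of codimension $d$ that meets this fan only at $0$. It has a conical neighborhood $C$ such that $C\cap\scrA_1$ is bounded. Given $T$, perturb the subspace to a subspace $L\subset C$ that is complementary to every $d$-dimensional cell of $T$. By balancing, the projection $T\to\R^n/L$ has a constant positive degree, so it is surjective. Thus $T$ meets $L$, and hence $C\cap\scrA_1$.

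If every $\scrA_{1/m}$ contained a tropical variety, these varieties would accumulate at a point of $\scrA$, contrary to Corollary~\ref{C:gap}. So some $\scrA_\epsilon$ contains none. Finally, raising all coordinates to the power $m$ embeds $V$ again, since $\Log$ is an embedding on $V$. The new amoeba is $m\scrA$, and we take $m\epsilon\geq r$.
\end{proof}

For $X=\C^2$, the first embedding in this proof is an explicit plane in $(\C^\times)^{48}$.

\subsection{Proof of Lemma~\ref{L:unique}}\label{SS:proof}

Let $S$ be closed and positive with support in $M$. As $M$ is connected, we may work in the local coordinates introduced above.

Let $f=y_a-h_a(x)$ be any of the equations of $M$. Applying~\eqref{Eq:closed} to the forms $f\alpha$ shows that $S(df\wedge\alpha,\beta)=0$ for all $\alpha$ and $\beta$. By symmetry, $S$ takes values in $\wedge^dTM\otimes\wedge^dTM$. It is therefore determined by its projection to the $x$-space, which is again closed and positive. We use the same letter for this projection, and we discard the coordinates $y_3,\dotsc,y_{n-2d}$.

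Let $\sigma$ be the density of $S$ with respect to $\|S\|$, and let $(\zeta^i)$ be the coframe dual to $(Z_i)$. Apply Lemma~\ref{L:kernel} to the original current with $\beta=df\wedge\gamma$, where $\gamma$ is constant and $a=1,2$. By~\eqref{Eq:frame}, at $\|S\|$-almost every point we have
\begin{equation}\label{Eq:trace}
  \sum_i(\lambda_i-t)\,\sigma(\zeta^i\wedge\alpha,\,\zeta^i\wedge\gamma)\ =\ 0
\end{equation}
for all $t\in\C$ and all $(d{-}1)$-covectors $\alpha,\gamma$.

A \emph{type} is a set $I$ of $d$ indices that contains exactly one of $j$ and $\bar\jmath$ for each $j$. For any set $I$ of indices, write $Z_I$ and $\zeta^I$ for the corresponding exterior products.

\begin{lemma}\label{L:types}
If a real positive semidefinite $\sigma$ satisfies~\eqref{Eq:trace}, then $\sigma=\sum_I a_I\,Z_I\otimes\overline{Z_I}$, where the sum is over types and $a_I=a_{\bar I}\geq0$.
\end{lemma}

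\begin{proof}
We first show that $\sigma(\zeta^I,\zeta^J)=0$ when $I\cap J\neq\emptyset$. Fix disjoint sets $P,Q$ of $d-m$ indices each, with $m\geq1$, and let $E$ be the set of the other $2m$ indices. For $K\subset E$ with $|K|=m$, set
\[
  g(K)\ :=\ \sigma(\zeta^K\wedge\zeta^P,\,\zeta^K\wedge\zeta^Q)
  \qquad\mbox{and}\qquad
  g_t(K)\ :=\ g(K)\prod_{i\in K}(\lambda_i-t)\,.
\]
These do not depend on an ordering of $K$. Taking $\alpha=\zeta^L\wedge\zeta^P$ and $\gamma=\zeta^L\wedge\zeta^Q$ in~\eqref{Eq:trace} gives $\sum_{K\supset L}g_t(K)=0$ for each $L\subset E$ with $|L|=m-1$. Summing these equations gives the same for every $L$ with $|L|<m$. By inclusion and exclusion,
\[
  g_t(E\smallsetminus K)\ =\ \sum_{L\subset K}(-1)^{|L|}\sum_{K'\supset L}g_t(K')\ =\ (-1)^mg_t(K)\,.
\]
Take $t=\lambda_i$ with $i\in E\smallsetminus K$. The left side vanishes and the eigenvalues are distinct, so $g(K)=0$.

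If $I$ is not a type, then it meets $\bar I$, and so $\sigma(\zeta^I,\overline{\zeta^I})=0$. By positivity, $\zeta^I$ lies in the kernel of $\sigma$. If $I$ is a type, then $\bar I$ is the only set of $d$ indices disjoint from it. This gives the stated form of $\sigma$, and the conditions on the $a_I$ follow from symmetry and positivity.
\end{proof}

So far we have used only condition (i). Condition (ii) removes all but two types.

\begin{lemma}\label{L:mixed}
If a type $I$ contains both $k$ and $\bar\jmath$, where $1\leq j,k\leq d$, then $a_I=0$ almost everywhere.
\end{lemma}

\begin{proof}
Write $I=\{\bar\jmath\}\cup A$ and set $I':=\{j\}\cup A$. The smooth form $\beta:=\zeta^k\wedge\overline{\zeta^A}$ involves both $\zeta^k$ and $\zeta^{\bar k}$, so it lies in the kernel of $S$. Write $\nabla$ for the ordinary derivative on the $x$-space. Lemma~\ref{L:kernel}, with $\alpha=\zeta^A$, gives $\sum_i\sigma(\zeta^i\wedge\zeta^A,\nabla_{Z_i}\beta)=0$ almost everywhere. By Lemma~\ref{L:types}, this is
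\[
  a_{I'}\,(\nabla_{Z_j}\beta)(\overline{Z_j}\wedge\overline{Z_A})
  \ +\ a_{I}\,(\nabla_{\overline{Z_j}}\,\beta)(Z_j\wedge\overline{Z_A})\ =\ 0\,.
\]
The contractions of $\beta$ with $Z_j$ and with $\overline{Z_j}$ vanish identically, and $\beta(W\wedge\overline{Z_A})=\zeta^k(W)$ for every vector $W$. Hence
\begin{equation}\label{Eq:mixed}
  a_{I'}\,\zeta^k(\nabla_{Z_j}\overline{Z_j})\ +\ a_I\,\zeta^k(\nabla_{\overline{Z_j}}\,Z_j)\ =\ 0\,.
\end{equation}

Let $D:=\nabla_{\overline{Z_j}}$. On $\Delta$ this is a derivative of type $(0,1)$, so it annihilates $F'$ and $F''$. Thus $DZ_j=F'(De_j)$ lies in $\Lambda$. Its conjugate $\nabla_{Z_j}\overline{Z_j}$ lies in $\overline{\Lambda}$, and so the first term of~\eqref{Eq:mixed} vanishes. It remains to show that the $e_k$-component of $De_j$ is nonzero.

We have $q_a=\nu_a\cdot F''$ and $D\nu_a=-H_a(\overline{Z_j},\,\cdot\,)$. By~\eqref{Eq:tau} and~\eqref{Eq:frame},
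\[
  (Dq_1)(e_j,e_k)\ =\ -\tau_{jk}^j
  \qquad\mbox{and}\qquad
  (Dq_2)(e_j,e_k)\ =\ -\overline{\lambda_j}\,\tau_{jk}^j\,.
\]
Apply $D$ to the identity $(q_2-\lambda_jq_1)(e_j,\,\cdot\,)=0$ and evaluate on $e_k$. As $q_1(e_j,e_k)=0$, we get
\[
  (\lambda_k-\lambda_j)\,q_1(De_j,e_k)\ =\ (\overline{\lambda_j}-\lambda_j)\,\tau_{jk}^j\,,
\]
which is nonzero by (i) and (ii).
\end{proof}

Only the type $\{1,\dotsc,d\}$ and its conjugate remain. So $S$ is the pushforward of $\re(\xi\otimes\overline{\xi})\,\mu$ for a positive measure $\mu$ on $\Delta$. Identify $\Delta$ with its image in the $x$-space, and let $\alpha$ be the product of a complex test function $\chi$ with all of $dz_1,\dotsc,dz_d$ except $dz_j$. Since $d\geq2$, we have $d\alpha(\overline{\xi})=0$, and~\eqref{Eq:closed} becomes
\[
  \int\frac{\partial\chi}{\partial z_j}\,\beta(\overline{\xi})\,d\mu\ =\ 0\,.
\]
The function $\beta(\overline{\xi})$ is antiholomorphic, and it is nonzero near a given point for a suitable constant $\beta$. Thus $\partial\mu/\partial z_j=0$ for every $j$. As $\mu$ is real, it is a constant multiple of Lebesgue measure. This proves Lemma~\ref{L:unique}.\qed

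\section{Amoebas that are locally tropical}\label{S:three}

We now construct tropical varieties, by a continuity argument in the style of Hartogs. A tropical variety with large weights can absorb the negative cells of a cycle, and this lets us add new cells one at a time.

Fix an open set $\Omega\subset\R^n$. A set is \emph{covered} if it lies in a tropical variety that is contained in $\Omega$. A finite union of covered sets is covered. In this section, \emph{rational} means defined over $\mathbb{Q}$.

\begin{lemma}\label{L:exchange}
Let $\ell,c_1,\dotsc,c_s$ be nonconstant rational affine functions on a rational $(d{+}1)$-plane, and set $c:=\min c_i$. Suppose that $\Pi:=\{c\geq0\}$ is a polytope in $\Omega$ and that $D:=\Pi\cap\{\ell=0\}$ meets its interior. Let $N$ be a positive integer. If the cells of the corner locus of
\[
  u\ :=\ \max\{0,\min\{\ell,Nc\}\}
\]
other than $D$ are covered, then $D$ is covered. These other cells lie in the set $\{0\leq Nc\leq\ell\}$, and each lies in a hyperplane $c_i=0$, $c_i=c_j$, or $\ell=Nc_i$.
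\end{lemma}

\begin{proof}
The description of the cells is immediate from the formula for $u$. The corner locus of a suitable multiple of $u$, weighted by the changes of slope, is a tropical cycle in $\Pi$~\cite{AR}. Its weight on $D$ is positive, as $u=\max\{0,\ell\}$ near the relative interior of $D$. Adding a large multiple of a tropical variety in $\Omega$ that contains the other cells makes all weights positive.
\end{proof}

An open ball $B\subset\Omega$ is \emph{full} if every rational $d$-polytope in $B$ is covered. Let $W$ be the union of the full balls. By subdivision, every rational $d$-polytope in $W$ is covered.

\begin{lemma}\label{L:directions}
Let $B\subset\Omega$ be an open ball and let $\calG$ be a nonempty open set of $d$-dimensional linear subspaces. If every rational $d$-polytope in $B$ with direction in $\calG$ is covered, then $B$ is full.
\end{lemma}

\begin{proof}
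Let $\calG'$ be the set of subspaces $P'$ such that $\dim(P+P')=d{+}1$ for some $P\in\calG$. This is open and contains $\calG$, and $d$ repetitions of the operation give the whole Grassmannian. So it suffices to cover a rational $d$-polytope $\sigma\subset B$ with direction $P'\in\calG'$. We may take the corresponding $P\in\calG$ to be rational.

On $P+P'$, choose rational linear functions $\eta$ and $\ell$ with kernels $P$ and $P'$, and complete $\eta$ to rational coordinates $(\eta,s)$. Take a rational simplex around $0$ whose facets have equations $1+\kappa_i\eta+\gamma_i(s)=0$, with the $\gamma_i$ linear and the $\kappa_i$ distinct and nonzero. For rational $\delta>0$, the functions $c_i:=1+\kappa_i\eta+\delta\gamma_i(s)$ also define a simplex $\Pi$. When $\delta$ is small and $N$ is large, all the hyperplanes listed in Lemma~\ref{L:exchange} have directions close to $P$, and hence in $\calG$.

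Shrink this figure by a rational factor so that its translates by points of $\sigma$ lie in $B$. By Lemma~\ref{L:exchange}, the translates of $D$ by rational points of $\sigma$ are covered. As $D$ is a neighborhood of $0$ in $P'$, finitely many of these contain $\sigma$.
\end{proof}

\begin{lemma}\label{L:push}
Let $\varphi$ be smooth near $p\in\Omega$, with $\varphi(p)=0$ and $d\varphi(p)\neq0$. Suppose that $\Hess\varphi(p)$ is positive definite on a $d$-dimensional subspace $P\subset\ker d\varphi(p)$. If $W$ contains all points near $p$ where $\varphi>0$, then $p\in W$.
\end{lemma}

\begin{proof}
Choose a vector $e$ with $d\varphi(p)e>0$, a small cube $D\subset p+P$ centered at $p$, and a thin prism $\Pi:=D+[-\delta,\delta]e$ in $\Omega$. We may assume that $\varphi>0$ on $D\smallsetminus\{p\}$ and that $\varphi$ increases strictly in the direction $e$ on $\Pi$. Then the compact set $\partial_+\Pi:=\partial\Pi\cap(D+[0,\delta]e)$ lies in $W$. So $g\Pi\subset\Omega$ and $g(\partial_+\Pi)\subset W$ for all affine maps $g$ near the identity.

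Suppose that $g\Pi$ is rational, and apply Lemma~\ref{L:exchange} to it, with $\ell$ vanishing on $gD$ and nonnegative on $g(\partial_+\Pi)$. The compact sets $\{0\leq Nc\leq\ell\}$ decrease to $g(\partial_+\Pi)$, so they lie in $W$ for large $N$. Hence $gD$ is covered.

There are a ball $B$ centered at $p$ and a neighborhood $\calG$ of $P$ with the following property: if a rational $d$-plane $L$ meets $B$ and has direction in $\calG$, then $L\cap B\subset gD$ for such a map $g$. By Lemma~\ref{L:directions}, $B$ is full.
\end{proof}

\begin{theorem}\label{T:hyper}
A smooth hypersurface $M\subset\R^{2d+1}$ whose second fundamental form has signature $(d,d)$ is tropical near every point of a dense open subset of $M$.
\end{theorem}

\begin{proof}
Write $M$ locally as a graph $y=h(x)$ and set $H:=\Hess h$. Let $M'$ be the open set of points at which some vector $X$ has $H(X,X)=0$ and $h'''(X,X,X)\neq0$. We treat the points of $M'$ and the points outside its closure.

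Near a point outside the closure, the cubic form $h'''$ vanishes on the cone of the indefinite nondegenerate form $H$, so it is divisible by $H$. Along a line $x+tX$, the function $H(X,X)$ therefore satisfies a homogeneous linear differential equation of first order. If it vanishes at $t=0$, then $h$ is affine on the line. As $H$ has isotropic subspaces of dimension $d$, the hypersurface is locally a union of $d$-planes. Finite unions of nearby rational planes approximate it.

Now suppose that $0\in M'$. Choose $X$ with $H(X,X)=0$ and $h'''(X,X,X)>0$ at $0$, and set $\eta:=H(X,\,\cdot\,)$ there. Consider the equation
\begin{equation}\label{Eq:eikonal}
  H^{-1}(d\rho,d\rho)\ =\ 0\qquad\mbox{with}\qquad d\rho(0)\ =\ \eta\,.
\end{equation}
Its characteristic direction at $0$ is $X$, so a linear hyperplane $L$ that does not contain $X$ is noncharacteristic. The method of characteristics~\cite[\S3.2]{Evans} gives a smooth local solution with $\rho=\eta(x)+N|x|^2$ on $L$, for any $N$. Differentiating~\eqref{Eq:eikonal} at $0$ gives
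\[
  2\Hess\rho\,(X,\,\cdot\,)\ =\ h'''(X,X,\,\cdot\,)\,.
\]
This does not depend on $N$ and is positive on $X$. So, for large $N$, we have $\Hess\rho>0$ and $d\rho\neq0$ on a neighborhood $U$ of $0$.

Let $B$ be a ball centered at our point whose closure lies over $U$. Set $f:=y-h(x)$ and, given $\epsilon>0$, let
\[
  \Omega\ :=\ (\R^{2d+1}\smallsetminus\overline{B})\ \cup\ \{(x,y)\mid x\in U,\ |f|<\epsilon\}\,.
\]
Each point outside $\overline{B}$ has a neighborhood and an open set of directions such that the corresponding $d$-planes miss $\overline{B}$. By Lemma~\ref{L:directions}, $W$ contains the complement of $\overline{B}$.

Suppose that the compact set $K:=(\overline{B}\cap\{|f|\leq\epsilon/2\})\smallsetminus W$ meets $M$. For a large constant $C$, the function $\rho-Cf^2$ attains its maximum over $K$ at a point $p$ with $|f(p)|<\epsilon/2$. Let $\varphi$ be this function minus that maximum. Then $d\varphi(p)\neq0$, and the points near $p$ where $\varphi>0$ lie in $W$.

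By~\eqref{Eq:eikonal}, the vector $H^{-1}d\rho$ is isotropic at $p$. It lies in a $d$-dimensional isotropic subspace, which is then contained in $\ker d\rho$. Lift this subspace to $P\subset\ker df(p)$. On $P$ we have $d\varphi=0$ and
\[
  \Hess\varphi\ =\ \Hess\rho+2CfH\ =\ \Hess\rho\ >\ 0\,.
\]
Lemma~\ref{L:push} gives $p\in W$, a contradiction.

Thus $M\cap\overline{B}\subset W$. Choose finitely many rational $d$-polytopes in $W$ whose union comes within $\epsilon$ of every point of $M\cap B$. They lie in a tropical variety $T\subset\Omega$, and $T\cap B\subset M_\epsilon$.
\end{proof}

We now determine the range of local approximation.

\begin{theorem}\label{T:main}
Let $X\subset\P^n$ be an irreducible variety of dimension $d$, with $2\leq d<n$. For $g$ in a dense open subset of $\PGL_{n+1}(\C)$, the amoeba $\scrA$ of $gX\cap(\C^\times)^n$ has the following property.
\begin{enumerate}
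\item If $n\leq2d{+}1$, then $\scrA$ is tropical near every point of a dense open subset of $\scrA$.
\item If $n\geq2d{+}2$, then $\scrA$ is tropical near none of its points.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $g$ as in Lemma~\ref{L:general} and set $V:=gX\cap(\C^\times)^n$. If $n\leq2d$, then the general points of $V$ map to interior points of $\scrA$. Near these, finite unions of rational $d$-planes approximate $\scrA$.

Suppose that $n>2d$. In the coordinates $e^{v_i}$ the amoeba is a semialgebraic set of dimension $2d$, so it is a manifold of that dimension away from a closed subset of smaller dimension. Since $\Log$ is an immersion at general points, those general points that do not map to this subset are dense in $V$. Their images form a dense open subset $\scrA^\circ$ of $\scrA$, and near each of them $\scrA$ coincides with a patch.

If $n=2d{+}1$, the second fundamental form $\re q_\nu$ of this patch has signature $(d,d)$, and Theorem~\ref{T:hyper} applies. If $n\geq2d{+}2$, the patch is twisted. By Corollary~\ref{C:gap}, the open set of points near which $\scrA$ is tropical is disjoint from $\scrA^\circ$, so it is empty.
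\end{proof}

\begin{corollary}
Whenever $d\geq2$ and $n-d\geq4$, some $d$-dimensional linear space in $(\C^\times)^n$ has an amoeba that is not a Kuratowski limit of tropical varieties of dimension $d$.
\end{corollary}

\begin{proof}
Let $V_0\subset(\C^\times)^6$ be a general $2$-plane, and let $p$ be a point near which $\scrA(V_0)$ is a twisted patch. The product of $V_0$ with $(\C^\times)^{d-2}$ and a point has amoeba $\scrA(V_0)\times\R^{d-2}\times\{0\}$. Suppose that this is tropical near $(p,0,0)$. Intersect each approximating variety transversally with a rational affine subspace that is close to $\R^6\times\{0\}\times\R^{n-d-4}$ and meets the variety near $(p,0,0)$. Then project along $\R^{d-2}$. The resulting tropical surfaces approach the twisted patch $\scrA(V_0)\times\{0\}$ near $(p,0)$ and accumulate at this point. This contradicts Corollary~\ref{C:gap}.
\end{proof}

\begin{remark}
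Replacing $F$ by $-\sqrt{-1}F$ does not change which points are general. So Theorem~\ref{T:main} holds, with the same proof, for the closure of the lifted coamoeba. Theorem~\ref{T:nospine} has no such analog, because of the shell~\cite{NS}.
\end{remark}

\end{document}
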